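# Saturation of the Effective Dimension in Interacting Quasiperiodic Kicked Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two and three particles have suggested that $N$ Lieb–Liniger bosons, kicked with $N_\omega$ additional frequencies, realize an Anderson model in $N+N_\omega$ dimensions. We test this rule analytically for every $N$, repulsion and kick strength. We prove that, in the Bethe basis, the interaction is a pair term decaying as the inverse square of the rapidity difference. Averaged over the lattice of Bethe states, the dynamics is then exactly that of $N$ independent rotors, each of dimension $1+N_\omega$. We also bound the evolution of the ground state at all times. If one particle spreads as $t^\alpha$ with $\alpha<1/2$, the smallest rapidity gap grows no faster than $t^{1/(3-2\alpha)+o(1)}$. Interactions therefore cannot turn a subdiffusive rotor into an $(N+N_\omega)$-dimensional metal. For periodic kicks we prove $\alpha=0$ in a range that contains the transition reported for three bosons, so that the conclusion is unconditional there.

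## 1 Introduction

Whether interference stops a wave in a disordered medium depends on dimension [1]. In the orthogonal class, scaling theory predicts localization at any disorder in one and two dimensions, and a metal–insulator transition above two [2,3]. The metal and the critical exponents are defined at infinite times and distances. A system that emulates the transition must therefore keep its dimension on all scales.

The quantum kicked rotor is the standard emulator. It localizes in momentum space [4], and each incommensurate frequency added to the kick amplitude supplies one synthetic dimension [5]. This has given access to the three-dimensional transition [6] and to two-dimensional localization [7]. Localization has been proved for weak periodic kicks [8], and at all couplings for a nearest-neighbor version of the model [9].

For bosons with contact repulsion [10], the infinitely repulsive gas inherits the one-particle phase diagram [11,12]. At finite repulsion, Chicireanu and Rançon found localization of two periodically kicked bosons, with algebraic tails in the Bethe basis [13]. Yang et al. studied these tails for more particles [14]. Olsen et al. proposed that $N$ bosons form an $N$-dimensional Anderson model and reported a transition for $N=3$ [15]. Olsen, Vignolo and Albert then simulated two bosons with quasiperiodic kicks and proposed the rule $d=N+N_\omega$ [16]. They left open whether the dimension keeps growing with $N$ or saturates. Their scaling analyses extend to about 200 kicks.

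In this work we show that the dimension saturates in the bulk of the Bethe lattice, where it is $1+N_\omega$ for every $N$. We then prove an inequality between the one-particle and $N$-particle spreading exponents, starting from the ground state. It rules out an $(N+N_\omega)$-dimensional metal wherever a single particle is subdiffusive. No expansion in the interaction or the kick strength is made.

Section 2 defines the model, Section 3 gives the results, and Section 4 concludes. The Bethe-ansatz calculation and an auxiliary one-particle bound are in the appendices.

## 2 Model

We take $N\ge2$ bosons on the ring $[0,2\pi)$, with $\hat p_j=-i\partial/\partial x_j$ and

$$H_0=\frac{\hbar_e^2}{2}\Big[\sum_j(\hat p_j+\beta)^2+2c\sum_{k<j}\delta(x_j-x_k)\Big],\qquad U_t=e^{-iH_0/\hbar_e}e^{-i\kappa_tV},\qquad V=\sum_j\cos x_j .\tag{1}$$

Here $\beta$ is the quasi-momentum, and $0<c<\infty$ is normalized as in the Bethe equations of Refs. [15,16]. The kick strength is $\kappa_t=\mathcal K(t)/\hbar_e$. For example, $\mathcal K(t)=K[1+\varepsilon\cos(\omega_2t+\phi_2)\cos(\omega_3t+\phi_3)]$ has $N_\omega=2$. Theorems 1 and 2 require only $|\kappa_t|\le\bar\kappa$. Constants $C$ may depend on the model parameters, including $N$, but not on times or distances.

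We label the eigenstates $|n\rangle_c$ of $H_0$ by integers $n_1\le\dots\le n_N$, related to the usual Bethe numbers by $n_j=I_j-j+(N+1)/2$. The rapidities $\lambda_1<\dots<\lambda_N$ solve

$$\lambda_j=n_j+\frac1\pi\sum_{k\ne j}\vartheta_{jk},\qquad \vartheta_{jk}=\arctan\frac{c}{\lambda_j-\lambda_k}.\tag{2}$$

The energy is $\frac12\hbar_e^2\sum_j(\lambda_j+\beta)^2$, and the ground state at $\beta=0$ has $n=0$. These states form a complete orthonormal basis [17]. Equation (2) gives $|\lambda_j-n_j|\le(N-1)/2$ and $\sum_j\lambda_j=\sum_jn_j$. We write $n_{jk}=n_j-n_k$ and define the *gap*

$$g(n)=\min_{j\ne k}|n_{jk}| .$$

The projector on $g\ge R$ is denoted $\Pi_R$.

Let $|n\rangle$ be the normalized symmetrized plane wave, and let $J$ be the unitary operator $|n\rangle\mapsto|n\rangle_c$, with phases fixed in Appendix A. After conjugation by $J$, the Bethe labels become ordinary momenta. Up to a constant phase,

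$$J^*U_tJ=e^{-i\hbar_e[\frac12\sum_j(\hat p_j+\beta)^2+\Phi]}\;e^{-i\kappa_t(V+W)},\tag{3}$$

where

$$\Phi(n)=\frac12\sum_j(\lambda_j^2-n_j^2)-\binom N2\frac c\pi,\qquad W=J^*VJ-V .$$

The interaction is entirely contained in $\Phi$ and $W$.

It is convenient to let the two exponentials in (3) act during the two halves of each period. This defines a propagator $\tilde U(s',s)$ for real times. Its generator is the free one plus a self-adjoint term $w(s)$, equal to $2\kappa_tW$ or $2\hbar_e\Phi$. The free propagator is $\mathcal U(s',s)=u(s',s)^{\otimes N}$, where $u$ describes one rotor.

Up to irrelevant phases, $u$ depends on $\beta$ through $\theta=\hbar_e\beta$ modulo $2\pi$. Translating the momentum by $n$ amounts to $\theta\to\theta+\hbar_en$.

Let $\mathbb E$ be any fixed average over $\beta$ and the modulation phases, or no average at all. We measure one-particle spreading by

$$\mathcal T(T,\ell)=\sup_{n\in\mathbb Z}\ \sup_{|s'-s|\le T}\ \mathbb E\sum_{|r|>\ell}|\langle n+r|u(s',s)|n\rangle|^2 .\tag{4}$$

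The supremum over $n$ is redundant when $\theta$ is uniformly distributed. The one-particle exponent $\alpha$ is the infimum of all $a>0$ for which $\mathcal T(T,T^a)$ decays faster than every power of $T$. This is the usual upper transport exponent [18], taken uniformly over starting points. It is $0$ for dynamical localization and $1/2$ for normal diffusion.

## 3 Results

We first identify the interaction between well-separated rapidities.

**Theorem 1.** *Let $\sigma$ be the $2\pi$-periodic function equal to $r/\pi-1$ for $0<r<2\pi$, and set*

$$B=\sum_{k<j}b(x_j,x_k)\,(\hat p_j-\hat p_k)^{-2},\qquad b(x,y)=-c\,\sigma(x-y)(\sin x-\sin y).$$

*For every $N$ and $c$, the operators $W$ and $\Phi$ are bounded. For $R\ge1$ and $g(n)\ge R$,*

$$\|(W-B)\Pi_R\|\le \frac C{R^{3}},\qquad \Phi(n)=-\Big(\frac{c^3}{3\pi}+\frac{c^2}{\pi^2}\Big)\sum_{k<j}\frac1{n_{jk}^{2}}+O(R^{-4}).\tag{5}$$

The proof is in Appendix A. The Bethe states differ from plane waves at order $1/R$, but this first order drops out of the dynamics:

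$$\|w\|\le C,\qquad \|w\,\Pi_R\|\le CR^{-2}.\tag{6}$$

For an ergodic Anderson model, averaging over disorder is the same as averaging over the starting site. The latter average can now be computed exactly.

**Corollary.** *Let $\hbar_e/2\pi$ be irrational, and fix $\beta$, the kick sequence, $t$ and $r\in\mathbb Z^N$. Average the probability of going from $|n\rangle_c$ to $|n+r\rangle_c$ in $t$ kicks over all labels with $|n_j|\le L$. As $L\to\infty$, this average tends to*

$$\prod_{j=1}^N\int_0^{2\pi}\frac{d\theta}{2\pi}\,|\langle r_j|u_\theta(t,0)|0\rangle|^2 .\tag{7}$$

*Proof.* Let $g(n)\ge R$. To leave the region $g\ge R/2$, some particle must move by more than $R/4$. Duhamel's formula and (6) therefore give

$$\mathbb E\,\big\|[\tilde U(t,0)-\mathcal U(t,0)]\,|n\rangle\big\|\le Ct\,\big[R^{-2}+\mathcal T(t,R/4)^{1/2}\big].\tag{8}$$

We use this without averaging. Since $\|[\hat p,u]\|\le\bar\kappa(t+1)$, we have $\mathcal T(t,\ell)\le\bar\kappa^2(t+1)^2/\ell^2$. The right side of (8) thus vanishes as $R\to\infty$, and so do the exchange terms in the free amplitude.

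The probability therefore approaches $\prod_j|\langle r_j|u_{\theta+\hbar_en_j}(t,0)|0\rangle|^2$. Labels with $g<R$ have zero density, and the vectors $(\theta+\hbar_en_j)_j$ equidistribute on the $N$-torus. This gives (7). ∎

Equation (7) does not contain $c$. Every critical line and exponent defined from this bulk propagator is that of one rotor, whose dimension is $1+N_\omega$.

The ground state, however, starts at $g=0$, and the limit $t\to\infty$ need not commute with the bulk average. Our main result treats this case directly. Let $P_t$ be the $\mathbb E$-averaged distribution of the Bethe label after $t$ kicks.

**Theorem 2.** *Suppose $\alpha<a<1/2$. Start from the ground state, or from any other fixed Bethe state. For every $N$ and $c$, and all $t,R\ge1$,*

$$P_t(g\ge R)\le \frac{C\,t}{R^{3-2a}},\qquad\text{and hence}\qquad \langle g^2\rangle_t\le C\,t^{2/(3-2a)} .\tag{9}$$

*Proof.* We follow a smooth indicator of the region $g\ge R$ over blocks of $R^2$ kicks. It suffices to treat large $R$.

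*Step 1: the observable.* Let $0\le\zeta\le1$ be smooth and even, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Set $T=\lceil R^2\rceil$, $\ell=\lceil T^a\rceil\le R/4$ and $L=R^3$. Define

$$F_0=\prod_{k<j}\zeta\Big(\frac{\hat p_j-\hat p_k}R\Big),\qquad F=F_0\prod_j\Big[1-\zeta\Big(\frac{\hat p_j}L\Big)\Big].\tag{10}$$

The function $F$ has Lipschitz constant at most $C/R$. It commutes with $\Phi$, and Appendix A shows that $\|[W,F]\|\le CR^{-3}$. Hence

$$\|[w,F]\|\le CR^{-3}.\tag{11}$$

*Step 2: free motion.* Consider $\mathcal U=\mathcal U(s',s)$ with $|s'-s|\le T$, as a matrix on all of $\mathbb Z^N$. Let $X^2$ be the sum of $|\mathcal U_{mn}|^2$ over pairs with $|m-n|_\infty>\ell$ and with $m$ or $n$ in $[-2L,2L]^N$. Unitarity and (4) give

$$\mathbb EX^2\le2N(4L+1)^N\,\mathcal T(T,\ell),$$

so $\mathbb EX$ decays faster than every power of $R$. We claim that

$$\|[\mathcal U,F]\|\le C\ell/R+X,\qquad \|(1-\Pi_{R/2})\,\mathcal U^*F\|\le X .\tag{12}$$

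The second bound holds because the two regions are more than $\ell$ apart.

For the first, tile $\mathbb Z^N$ by cubes $Q$ of side $\ell$, and replace $F$ by its minimum $\bar F_Q$ on each cube. This changes $F$ by at most $C\ell/R$. The commutator becomes

$$\sum_{Q,Q'}(\bar F_Q-\bar F_{Q'})\,1_{Q'}\,\mathcal U\,1_Q .$$

Pairs of touching cubes form fewer than $3^N$ families, one for each relative displacement. Within a family, the blocks have orthogonal domains and orthogonal ranges, so each family has norm at most $C\ell/R$. The remaining pairs have total Hilbert–Schmidt norm at most $X$. This proves (12).

*Step 3: one block.* Let $[s_0,s_1]$ have length at most $T$, and put $F(s)=\mathcal U(s_1,s)^*F\,\mathcal U(s_1,s)$. Along the interacting evolution (3),

$$\langle F\rangle_{s_1}=\langle F(s_0)\rangle_{s_0}+\int_{s_0}^{s_1}\langle i[w(s),F(s)]\rangle_s\,ds .\tag{13}$$

Since $(1-\Pi_{R/2})F=0$, we can write

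$$w\,[F(s)-F]=w\,\Pi_{R/2}\,[F(s)-F]+w\,(1-\Pi_{R/2})F(s).$$

By (6) and (12), this has norm at most $C\ell R^{-3}+CX$. Together with (11), this bounds the average of the integrand in (13) by $C\ell R^{-3}$.

*Step 4: all blocks.* Split $[0,t]$ into a first block shorter than $T$, followed by blocks of length exactly $T$. The initial state has $g<R/2$. In the first block, the second bound of (12) thus gives $\langle F(0)\rangle_0\le X$.

In each later block, replacing $F(s_0)$ by $F$ costs at most $C\ell/R+X$. On average this is at most $CT\ell R^{-3}$. Summing over the blocks gives

$$\mathbb E\langle F\rangle_t\le Ct\,\ell R^{-3}\le Ct\,R^{2a-3}.$$

*Step 5: removing the outer cutoff.* The quantity $\langle\sum_j\lambda_j^2\rangle$ equals $\|\nabla\psi\|^2$ plus a nonnegative contact term, and it is conserved between kicks. A kick leaves the contact term unchanged and raises $\|\nabla\psi\|$ by at most $\bar\kappa\sqrt N$. Thus $\langle\sum_j\lambda_j^2\rangle_t\le Ct^2$, and

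$$P_t(|n|_\infty>L)\le\min(1,Ct^2R^{-6})\le CtR^{-3}.$$

Since $F=1$ when $g\ge2R$ and $|n|_\infty\le L$, the first bound in (9) follows. The second follows by integrating $2R\min(1,CtR^{2a-3})$ over $R$, using $3-2a>2$. ∎

In an $(N+N_\omega)$-dimensional metal, $n/\sqrt t$ spreads over all $N$ momentum directions, so $g$ is typically of order $\sqrt t$. Theorem 2 gives instead $g/\sqrt t\to0$ in probability. Such a metal therefore requires $\alpha\ge1/2$, whatever the value of $N$.

For two bosons, the relative energy is $E_{\rm rel}=\hbar_e^2(\lambda_2-\lambda_1)^2/4\le\hbar_e^2(g+1)^2/4$. If a single particle is localized, then for every $\epsilon>0$,

$$\langle E_{\rm rel}(t)\rangle\le C_\epsilon\,t^{2/3+\epsilon}.\tag{14}$$

For periodic kicks we can prove the one-particle hypothesis in a nonperturbative range. Call $\hbar_e$ *Diophantine* if there is $\tau\ge1$ such that $|\sin(k\hbar_e/2)|\ge C^{-1}k^{-\tau}$ for all $k\ge1$. Almost every value qualifies. So does $\hbar_e=2.89$, because $\pi$ has a finite irrationality measure [19].

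**Theorem 3.** *Let $N_\omega=0$, let $\hbar_e$ be Diophantine, and suppose*

$$\frac{|K|}{\hbar_e}<\frac4{\sqrt{2+2|\cos(\hbar_e/2)|}} .\tag{15}$$

*Then for every $N$, $c$, $\beta$ and $\epsilon>0$, without any averaging, the evolution of the ground state obeys $\langle g^2\rangle_t\le C_\epsilon t^{2/3+\epsilon}$.*

Appendix B shows that $\alpha=0$ under these conditions, and Theorem 2 then applies.

We now compare with the three reported transitions, all at $\hbar_e=2.89$ and $c=10$.

- **$N=3$, $N_\omega=0$.** Reference [15] finds a transition at $K/\hbar_e\simeq2.13$. Condition (15) holds up to $K/\hbar_e=2.66$. Between these values, Theorem 3 proves that there is no three-dimensional metal at long times.
- **$N=2$, $N_\omega=1$.** One particle is effectively two-dimensional. Scaling theory predicts that it is localized at every $K$, in agreement with experiment [2,7]. Given this, (14) holds at every $K$ and excludes the three-dimensional metal of Ref. [16].
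- **$N=2$, $N_\omega=2$.** Reference [16] finds $K_c\simeq1.3\hbar_e\simeq3.8$, well inside the observed one-particle insulator [6]. Given one-particle localization there, (14) excludes a four-dimensional metal below the one-particle threshold.

In the last two cases, one-particle localization is an input that we do not prove. Any $\alpha<1/2$ would suffice to exclude the metal.

Theorem 1 also suggests why the simulations see a higher dimension; what follows is only an estimate. At these parameters, the nonseparable phase $\hbar_e|\Phi|$ is about $336/R^2$ per kick for a pair at distance $R$. Its difference between neighboring sites, accumulated over 200 kicks, exceeds one for $R\lesssim50$. This is comparable to the size of the truncated lattices in Refs. [15,16]. Those data thus probe the region where the disorder does not yet separate.

## 4 Conclusion

We have shown that adding particles does not add bulk dimensions to the kicked Lieb–Liniger model. For every finite $N$ and $c$, the interaction decays as the inverse square of the rapidity difference, and the bulk propagator factorizes into rotors of dimension $1+N_\omega$. Starting from the ground state, the smallest gap spreads with exponent at most $1/(3-2\alpha)$ when $\alpha<1/2$. Wherever one particle is subdiffusive, the rule $d=N+N_\omega$ can describe a metal only over a finite time window.

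Our bounds do not control motion along the hyperplanes $n_j=n_k$. They therefore do not prove that the total energy saturates or grows sublinearly. For $N=2$, the remaining possibility is a pair that diffuses in total momentum and in the $N_\omega$ synthetic directions. This would be a pair delocalization of the type studied by Borgonovi and Shepelyansky for a different interaction [20]. Our constants also depend on $N$, so we make no statement about the thermodynamic limit, which is relevant to recent experiments [21]. Transport along the hyperplanes, and the optimal exponent in (9), remain open.

## Appendix A. Calculation of the interaction in the Bethe basis

**The Bethe states.** Let $e_n=(2\pi)^{-N/2}e^{in\cdot x}$, and let $S$ be $(N!)^{-1/2}$ times the sum over all permutations of the coordinates. The Bethe function [10] is the symmetrization of

$$e^{i\lambda\cdot x}\prod_{k<j}\big[\lambda_j-\lambda_k-ic\,\mathrm{sgn}(x_j-x_k)\big].$$

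Each bracket is a positive constant times $\exp[-i\vartheta_{jk}\,\mathrm{sgn}(x_j-x_k)]$. By (2),

$$\lambda\cdot x=n\cdot x+\frac1\pi\sum_{k<j}\vartheta_{jk}(x_j-x_k).$$

Also $\sigma(r)=r/\pi-\mathrm{sgn}\,r$ for $0<|r|<2\pi$. Writing $\sigma_{jk}=\sigma(x_j-x_k)$, we obtain

$$|n\rangle_c=S[A(\cdot,n)e_n],\qquad A(x,n)=G(n)^{-1/2}\exp\Big(i\sum_{k<j}\vartheta_{jk}\sigma_{jk}\Big).\tag{A1}$$

The normalization is given by the Gaudin–Korepin formula [22]. In the present form it reads $G=\det(1+\mathcal L)$, where $\mathcal L$ is the Laplacian matrix of the complete graph with weights $c/[\pi(c^2+(\lambda_j-\lambda_k)^2)]$.

**Expansion at large gap.** Let $g(n)\ge R$ with $R$ large; bounded $R$ only affects the constants. From $|\lambda_j-n_j|<N/2$ and (2) we get $\lambda_j-n_j=O(R^{-1})$. Hence

$$\vartheta_{jk}=\frac c{n_{jk}}+O(R^{-3}),\qquad G=1+\frac{2c}\pi\sum_{k<j}n_{jk}^{-2}+O(R^{-4}).\tag{A2}$$

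Equation (2) also gives the exact identity

$$\Phi=\frac1\pi\sum_{k<j}\big[(\lambda_j-\lambda_k)\vartheta_{jk}-c\big]-\frac12\sum_j(\lambda_j-n_j)^2,$$

which is bounded on the whole lattice. At large gap, the first sum contributes $-(c^3/3\pi)\sum_{k<j} n_{jk}^{-2}$. The second contributes

$$-\frac{c^2}{2\pi^2}\sum_j\Big(\sum_{k\ne j}n_{jk}^{-1}\Big)^2=-\frac{c^2}{\pi^2}\sum_{k<j}n_{jk}^{-2},$$

because $1/(n_{jk}n_{jl})$ sums to zero over cyclic permutations of $j,k,l$. All errors are $O(R^{-4})$. This proves the formula for $\Phi$ in (5).

**Operator bounds.** For a function $f(x,n)$ defined on $g(n)\ge R$, let $\|f\|_*$ be the infimum of $\sum_m\|f_m\|_\infty\|h_m\|_\infty$ over all expansions $f=\sum_mf_m(x)h_m(n)$. This norm is submultiplicative. The operator $|n\rangle\mapsto S[f(\cdot,n)e_n]$ has norm at most $\sqrt{N!}\,\|f\|_*$, because $|n\rangle\mapsto e_n$ is an isometry and each term is a product of two bounded multipliers.

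By (A2), the following holds in this norm:

$$\log A=ic\sum_{k<j}\frac{\sigma_{jk}}{n_{jk}}-\frac c\pi\sum_{k<j}\frac1{n_{jk}^2}+O(R^{-3}).$$

In particular $A=1+O(R^{-1})$. Since $|n\rangle=Se_n$ for distinct $n_j$, this gives $(J-1)\Pi_R=O(R^{-1})$. Unitarity then gives

$$(J^*-1)\Pi_R=-J^*(J-1)\Pi_R=O(R^{-1}).\tag{A3}$$

Let $\hat e_l$ be the $l$-th unit vector. Taking differences of the expansion of $\log A$ yields

$$A(x,n)-A(x,n\pm\hat e_l)=\pm ic\sum_{k<j}\frac{\sigma_{jk}}{n_{jk}^2}(\delta_{lj}-\delta_{lk})+O(R^{-3}).$$

The potential $V$ commutes with $S$ and with multiplication by $A(\cdot,n)$. Therefore

$$(VJ-JV)|n\rangle=S\Big[\frac12\sum_{l,\pm}e^{\pm ix_l}\big(A(\cdot,n)-A(\cdot,n\pm\hat e_l)\big)e_n\Big].$$

Inserting the difference formula, and using that $B$ commutes with permutations, we find

$$(VJ-JV)\Pi_R=B\,\Pi_R+O(R^{-3}).\tag{A4}$$

**Locality.** The function $b$ is real, symmetric and Lipschitz on the torus, since $\sin x-\sin y$ vanishes where $\sigma(x-y)$ jumps.

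Let $q$ be $\hat p_j$ or $\hat p_j-\hat p_k$. Then $e^{i\xi q/R}$ translates the coordinates by $O(|\xi|/R)$, so its commutator with $b$ has norm at most $C|\xi|/R$. Fourier inversion gives

$$\|[b,f(q/R)]\|\le \frac CR\int|\xi\hat f(\xi)|\,d\xi .$$

The integral is finite for $f=1-\zeta$ and for $f(y)=\zeta(y)/y^2$. Applying the Leibniz rule to the products in (10), with $L\ge R$, we obtain

$$\big\|[\,b(x_j,x_k),\ \tilde F\,(\hat p_j-\hat p_k)^{-2}\,]\big\|\le CR^{-3}\qquad\text{for }\tilde F=F_0\text{ or }F.\tag{A5}$$

Taking $\tilde F=F_0$ shows that $BF_0=\Pi_RBF_0+O(R^{-3})$. Since $\|BF_0\|\le CR^{-2}$, equation (A3) gives $J^*BF_0=BF_0+O(R^{-3})$.

Now $W=J^*(VJ-JV)$, which has norm at most $2N$. By (A4),

$$WF_0=BF_0+O(R^{-3}).$$

Multiplying on the right by $\Pi_{2R}$ proves the first bound in (5).

Multiplying instead by the outer cutoff gives $WF=BF+O(R^{-3})$. Hence

$$[W,F]=WF-(WF)^*=\sum_{k<j}[\,b(x_j,x_k),\,F(\hat p_j-\hat p_k)^{-2}\,]+O(R^{-3}).$$

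By (A5) this is $O(R^{-3})$, which proves (11). ∎

## Appendix B. Spreading of one periodically kicked rotor

Write $u=De^{-i\kappa\cos x}$, with $D=e^{-i(\hbar_e\hat p^2/2+\theta\hat p)}$ and $\kappa=K/\hbar_e$. We show that $\alpha=0$ under the assumptions of Theorem 3, uniformly in $\theta$. The idea of controlling a finite-volume determinant by quadratic Weyl sums is taken from Shi and Wen [9].

**Short times.** The operator $u^{-2}\hat pu^2-\hat p$ is unitarily equivalent to $\kappa(\sin x+D^*\sin x\,D)$. The unitaries $e^{ix}$ and $D^*e^{ix}D$ commute up to the phase $e^{i\hbar_e}$. The anticommutator of the two sines therefore has norm at most $2|\cos(\hbar_e/2)|$. By (15),

$$\|[\hat p,u^{\pm2}]\|\le|\kappa|\sqrt{2+2|\cos(\hbar_e/2)|}<4 .$$

We now use exponential weights [23]. Expanding in $\mu$, we find $\mu>0$ and $v<2$ such that $\|e^{\mu\hat p}u^{\pm2}e^{-\mu\hat p}\|\le e^{2\mu v}$. Iterating gives

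$$|\langle n'|u(s',s)|n\rangle|\le Ce^{\mu v|s'-s|-\mu(n'-n)}.\tag{B1}$$

**Cutting out a box.** Consider the sites $1,\dots,L$; other positions only change $\theta$. Let $\pi_-$ and $\pi_+$ project on $\{0,1\}$ and $\{L,L+1\}$, and define

$$\Gamma(T)=\sup_{|s'-s|\le T}\|\pi_+u(s',s)\pi_-\| .$$

Let $\Gamma_{\rm box}$ be the same quantity after deleting the bonds $(0,1)$ and $(L,L+1)$ from the hopping operator $\cos x$.

If two evolutions $u'$ and $u''$ differ by the left bond, Duhamel's formula reads

$$\pi_+u'(s',s)\pi_-=\pi_+u''(s',s)\pi_--i\int_s^{s'}\pi_+u''(s',r)\pi_-\,\delta h(r)\,u'(r,s)\pi_-\,dr,$$

with $\|\delta h\|\le|\kappa|$. For the right bond, use the opposite ordering of $u'$ and $u''$. It follows that each of $\Gamma(T)$ and $\Gamma_{\rm box}(T)$ is at most $(1+|\kappa|T)^2$ times the other.

A cut evolution cannot cross its cut. Applying Duhamel's formula once at each cut therefore also gives

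$$\|1_{n>L}\,u(s',s)\,1_{n\le0}\|\le(\kappa T)^2\,\Gamma(T)\qquad\text{for }|s'-s|\le T.\tag{B2}$$

Finally, since $v<2$, equation (B1) provides $c_1>0$ such that

$$\Gamma_{\rm box}(L/2+1)\le Ce^{-c_1L}.\tag{B3}$$

**The determinant.** Let $u_L$ be the $L\times L$ unitary Floquet matrix of the box, and let $\Delta(z)=\det(1-zu_L)$. The deleted bonds have total trace norm 2, so

$$\mathrm{Tr}\,u_L^k=\sum_{n=1}^Le^{-ik(\hbar_en^2/2+\theta n)}f_k(\theta+\hbar_en)+O(k),\qquad f_k(\theta)=\langle0|u_\theta^k|0\rangle .$$

We have $|f_k|\le1$ and $|f_k'|\le Ck^2$. The Fourier coefficients of $f_k$ thus have absolute sum at most $Ck^2$.

Each Fourier mode gives a quadratic Weyl sum. For $1\le H\le L$, van der Corput's inequality bounds its squared modulus by

$$\frac{CL^2}H+CL\max_{1\le h\le H}|\sin(kh\hbar_e/2)|^{-1}\le \frac{CL^2}H+CL(kH)^\tau .$$

Choosing $H=\lceil L^{1/(\tau+1)}\rceil$ gives, for all $k\ge1$,

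$$|\mathrm{Tr}\,u_L^k|\le Ck^mL^{1-\delta},\qquad m=2+\frac\tau2,\quad\delta=\frac1{2\tau+2}.$$

Set $\nu=\delta/(m+1)$ and $\eta_0=L^{-\nu}$. The series $\log\Delta=-\sum_kz^k\,\mathrm{Tr}\,u_L^k/k$ then shows that $|\log\Delta(z)|\le CL^{1-\nu}$ for $|z|\le e^{-\eta_0}$.

To approach the unit circle, fix $\varphi$ and write

$$h(\eta)=\log|\Delta(e^{-\eta+i\varphi})|+\frac{L\eta}2=\frac12\sum_{j=1}^L\log\Big(4\sinh^2\frac\eta2+4\sin^2\frac{\varphi_j}2\Big).$$

Here the $\varphi_j$ are the eigenphases of $e^{i\varphi}u_L$. The function $h$ is increasing in $\eta$ and convex in $\log\sinh(\eta/2)$. It is $O(L^{1-\nu})$ at both $\eta_0$ and $2\eta_0$. For $T\ge L\ge2$, monotonicity and convexity give respectively

$$\max_{|z|=1}|\Delta|\le e^{CL^{1-\nu}},\qquad \min_{|z|=e^{-1/T}}|\Delta|\ge e^{-CL^{1-\nu}\log T}.\tag{B4}$$

**Long times.** Fix the fractional parts of $s$ and $s'$. The amplitude for crossing the box then has the form $\gamma_k=\langle\psi'|u_L^k|\psi\rangle$, with $k=\lfloor s'\rfloor-\lfloor s\rfloor$. By (B3), $|\gamma_k|\le Ce^{-c_1L}$ for $|k|\le L/2$.

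Put $k_0=\lfloor L/2\rfloor$. By Cramer's rule,

$$M(z)=\Delta(z)\sum_{k\ge0}\gamma_{k-k_0}z^k=\Delta(z)\,\langle\psi'|u_L^{-k_0}(1-zu_L)^{-1}|\psi\rangle$$

is a polynomial of degree less than $L$. Its coefficients thus involve only the $\gamma_k$ with $|k|\le L/2$. By (B4), on the unit disc,

$$|M(z)|\le CL^2e^{-c_1L+CL^{1-\nu}} .$$

Cauchy's formula for $M/\Delta$ on the circle $|z|=e^{-1/T}$ now bounds $\gamma_k$ for $0\le k\le T+1$. The same argument for $u_L^{-1}$ covers negative $k$. Hence

$$\Gamma_{\rm box}(T)\le CL^2\exp\big(-c_1L+CL^{1-\nu}\log T\big).$$

Take $L=\lfloor T^a\rfloor$ with any $0<a<1$. The right side then decays faster than every power of $T$. So does the crossing norm (B2), uniformly in $\theta$ and in the position of the box. Taking adjoints covers crossings in the opposite direction. Therefore $\mathcal T(T,T^a)$ decays faster than every power of $T$, and $\alpha=0$. ∎
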